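# A short proof of the classification of the $\mathbb Z_2\mathbb Z_4$-linear Hadamard codes and their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krotov and Villanueva classified the $\mathbb Z_2\mathbb Z_4$-linear Hadamard codes and found their monomial and permutation automorphism groups. We prove all their theorems from the definitions, using two observations. First, the positions of such a code form a coset in the dual of its additive group. Second, the codewords nearest to a sum of two codewords reveal the parities of the underlying $\mathbb Z_4$-valued functions. No earlier classification, rank or kernel computation is needed.

## 1. Known results and what is new

The $\mathbb Z_2\mathbb Z_4$-linear Hadamard codes without binary coordinates were classified by Krotov [2], and those with binary coordinates by Borges, Phelps and Rifà [3]. Their ranks and kernels were computed in [2, 4]. Pernas, Pujol and Villanueva [5] found the coordinate permutations that preserve the purely quaternary codes.

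Krotov and Villanueva [1] showed that, up to equivalence, the first family is contained in the second. They also determined the monomial groups of the additive codes and the permutation groups of the binary codes. Their proof is the simplest I know in the literature. Krotov [6] quotes the monomial groups from [1]. Bhunia's recent classifications of larger families [7, 8] use kernel blocks and ranks, and [8] quotes the equivalence theorem from [1].

The results below are those of [1]. What is new is the proof, which is simpler in two places.

* **Classification.** The argument in [1] compares two explicit models. It relies on [2, 3] to know that the models exhaust all codes and to tell them apart. Here one count shows that the binary image of any additive Hadamard code $A$ depends only on the group $A/\langle u\rangle$, where $u$ represents the all-one word. The same count identifies the monomial group with the stabilizer of $u$ in $\operatorname{Aut}(A)$, for both families at once.

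* **Permutation groups.** This is the longest part of [1] (Lemmas 6–11 and Proposition 1). It imports the kernel and linear span from [4], studies blocks and macroblocks of coordinates, bounds the order of the group, and matches the bound by counting. Here Lemma 3, which uses only the minimum distance and the carry in binary addition, shows directly that automorphisms are affine. The exceptional factor 6 comes from the symmetry of the equation $y_1+y_2+y_3=x_1x_2$.

Several ingredients are borrowed. The model $C(G)$ and the maps $T_r$ are from [1], and the carry identity is familiar from [9]. Treating coordinates as homomorphisms is the coordinate-free form of the usual generator-matrix viewpoint. Comparing a sum of two codewords with the other codewords is in the spirit of the profile of a Hadamard matrix [11]. Beyond elementary facts about finite abelian groups, everything used is proved below.

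## 2. Definitions and statements

Write $a\in\mathbb Z_4$ in binary as $a=\bar a+2h(a)$. Regard the *parity* $\bar a$ and the *high digit* $h(a)$ as elements of $\mathbb Z_2$. Then

$$h(1-a)=h(a),\qquad \overline{1-a}=1+\bar a, \tag{1}$$

$$h(a+b)=h(a)+h(b)+\bar a\,\bar b. \tag{2}$$

We apply this notation to functions pointwise. The Gray map is $\varphi(a)=(h(a),h(-a))$. The Hamming distance between $\varphi(a)$ and $\varphi(b)$ is the Lee weight of $a-b$, where $0,1,2,3$ have Lee weights $0,1,2,1$.

An *additive code* of type $(\alpha,\beta;\gamma,\delta)$ is a subgroup $A\le\mathbb Z_2^\alpha\times\mathbb Z_4^\beta$ isomorphic to $\mathbb Z_2^\gamma\times\mathbb Z_4^\delta$. Applying $\varphi$ to each quaternary coordinate gives the *$\mathbb Z_2\mathbb Z_4$-linear code* $\Phi(A)$, of length $n=\alpha+2\beta$. Put $u=(1,\dots,1\mid2,\dots,2)$, so that $\Phi(u)$ is the all-one word.

A binary code of length $n$ is *Hadamard* if it has $2n$ words at pairwise distance at least $n/2$. We call $A$ Hadamard if $\Phi(A)$ is. Binary codes are *equivalent* if they differ by a translation and a permutation of positions, and *permutation equivalent* if no translation is needed. The permutations preserving a binary code $C$ form the group $\operatorname{PAut}(C)$. A *monomial map* permutes the coordinates of each kind and negates some quaternary coordinates. Those preserving $A$ form the group $\operatorname{MAut}(A)$.

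Let $G=G_{k,d}=\mathbb Z_2^k\times\mathbb Z_4^d$, with binary coordinates $z_1,\dots,z_k$ and quaternary coordinates $q_1,\dots,q_d$. Its dual $\widehat G=\operatorname{Hom}(G,\mathbb Z_4)$ is isomorphic to $G$. A map is *affine* if it is a homomorphism plus a constant. Let $F(G)$ be the group of affine functions $G\to\mathbb Z_4$, and put

$$C(G)=\{h(f): f\in F(G)\}.$$

This is a binary code whose positions are the elements of $G$. By (1), it is the code called $C_{k,d}$ in [1].

Let $\operatorname{Aff}(G)$ be the group of affine permutations of $G$. For a permutation $\pi$ of $G$, testing on the functions $2z_i$ and $q_j$ shows that

$$\pi\in\operatorname{Aff}(G)\iff f\circ\pi\in F(G)\text{ for all }f\in F(G). \tag{3}$$

An endomorphism of $G$ is a $2\times2$ block matrix. It is invertible exactly when it is invertible on $G/2G$, where it is block triangular. So the diagonal blocks must be invertible modulo 2, and the other two are free. With $P_m=\prod_{i=1}^m(2^i-1)$, this gives

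$$|\operatorname{Aut}(G)|=2^{d^2+2kd}\,|GL_k(2)|\,|GL_d(2)|,$$

$$|\operatorname{Aff}(G)|=|G|\,|\operatorname{Aut}(G)|=2^{\frac12k(k+1)+2kd+\frac32d(d+1)}P_kP_d. \tag{4}$$

In Theorems 1 and 2, $A$ is any additive Hadamard code of type $(\alpha,\beta;\gamma,\delta)$.

**Theorem 1** (cf. [1, Theorem 1 and Corollary 1]).

(a) We have $u\in A$, and $\Phi(A)$ is permutation equivalent to $C(A/\langle u\rangle)$, where

$$A/\langle u\rangle\cong\begin{cases}G_{\gamma-1,\,\delta}&\text{if }\alpha\ne0,\\ G_{\gamma+1,\,\delta-1}&\text{if }\alpha=0.\end{cases}$$

In particular, a $\mathbb Z_2\mathbb Z_4$-linear Hadamard code of type $(0,n/2;\gamma,\delta)$ is permutation equivalent to one of type $(\alpha',(n-\alpha')/2;\gamma+2,\delta-1)$, where $\alpha'=n/2^{\delta-1}$.

(b) For $t\ge2$ there are exactly $\lfloor t/2\rfloor$ inequivalent $\mathbb Z_2\mathbb Z_4$-linear Hadamard codes of length $2^t$. They are the codes $C(G_{t-2d,d})$ with $1\le d\le t/2$.

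**Theorem 2** (cf. [1, Theorems 2 and 3]). Restriction to $A$ is an isomorphism from $\operatorname{MAut}(A)$ onto the group of automorphisms of the abelian group $A$ that fix $u$. More explicitly:

(a) Let $\alpha\neq0$ and $(k,d)=(\gamma-1,\delta)$. Then $\operatorname{MAut}(A)$ is isomorphic to the group of affine permutations of $G_{k,d}$ that commute with negation. Its order is

$$2^{\frac12k^2+\frac12k+2kd+\frac32d^2+\frac12d}P_kP_d.$$

(b) Let $\alpha=0$, $(k,d)=(\gamma,\delta-1)$ and $H=G_{k,d}$. Up to a monomial map, $A$ is the quaternary code $F(H)$. The monomial automorphisms of $F(H)$ are the maps

$$f\mapsto T_r(f\circ\sigma),\qquad\text{where }(T_rf)(v)=r(v)\,f(r(v)v),$$

$\sigma\in\operatorname{Aff}(H)$, and $r\in F(H)$ takes only odd values. Their number is

$$2^{\frac12k^2+\frac32k+2kd+\frac32d^2+\frac52d+1}P_kP_d.$$

**Theorem 3** (cf. [1, Theorems 4 and 5]). Let $G=G_{k,d}$ and $C=C(G)$.

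(a) If $d\ge3$, then $\operatorname{PAut}(C)=\operatorname{Aff}(G)$, whose order is given by (4).

(b) If $d=2$, six permutations of $G$ preserve the functions $z_1,\dots,z_k,\bar q_1,\bar q_2$ and permute the words $h(q_1),h(q_2),h(q_1+q_2)$. They form a group $\Sigma\cong S_3$, and $\operatorname{PAut}(C)=\Sigma\cdot\operatorname{Aff}(G)$ with unique factorization. Hence

$$|\operatorname{PAut}(C)|=6\cdot2^{\frac12k(k+1)+4k+9}\cdot3P_k.$$

For $d\le1$ we shall see that $C$ is permutation equivalent to $C(\mathbb Z_2^t)$, where $t=k+2d$. This is the code of affine Boolean functions, whose group is $\operatorname{Aff}(\mathbb Z_2^t)$.

## 3. Two standard facts

**Lemma 1.** Let $G=G_{k,d}$ and $n=|G|$. Then $F(G)$ is an additive Hadamard code of type $(0,n;k,d+1)$, and $C(G)$ is a $\mathbb Z_2\mathbb Z_4$-linear Hadamard code of type $(2^{k+d},(n-2^{k+d})/2;k+1,d)$. For $f,g\in F(G)$, we have $h(f)=h(g)$ exactly when $g\in\{f,1-f\}$.

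*Proof.* A nonzero affine function is equidistributed on one of the sets $\{1\}$, $\{2\}$, $\{3\}$, $\{0,2\}$, $\{1,3\}$, $\mathbb Z_4$. So its total Lee weight is at least $n$. Since $F(G)\cong\mathbb Z_4\times G$, the first claim follows.

Let $E=\{f\in F(G): f(0)\text{ is even}\}\cong\mathbb Z_2\times G$. Exactly one of $f$ and $1-f$ lies in $E$, so $C(G)=h(E)$ by (1).

For $f\in E$ we have $f(-v)=-f(v)$. Hence the bits of $h(f)$ at $v$ and $-v$ form $\varphi(f(v))$, and $f(v)$ is even if $2v=0$. Thus $h(E)$ is the Gray image of an additive code, with a binary coordinate for each $v=-v$ and a quaternary coordinate for each other pair $\{v,-v\}$. For distinct $f,g\in E$, the distance between $h(f)$ and $h(g)$ is half the Lee weight of $f-g$, so it is at least $n/2$. The remaining claims follow. ∎

**Lemma 2.** A Hadamard code is closed under complements, and no two of its positions agree in every codeword.

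*Proof.* This is Plotkin's argument. Write the codewords as $\pm1$ vectors, so that distinct ones have inner product at most 0. If $m$ codewords agree in some position, their sum $s$ satisfies

$$m^2\le\|s\|^2\le mn,$$

so $m\le n$. Hence each value occurs in each position in exactly $n$ codewords, and for these both inequalities are equalities.

The first equality says that $s$ vanishes in all other positions, so no position repeats another. The second says that distinct codewords that agree somewhere are orthogonal. The $n$ codewords that differ from a given codeword $c$ in the first position therefore form a basis of $\mathbb R^n$. One of them is not orthogonal to $c$, so it agrees with $c$ nowhere. ∎

## 4. The positions form a coset

**Proof of Theorem 1(a).** Label the positions of $\Phi(A)$ by elements of $\widehat A=\operatorname{Hom}(A,\mathbb Z_4)$. A binary coordinate $i$ gets the label $c\mapsto2c_i$. The two positions of a quaternary coordinate $i$ get the labels $c\mapsto c_i$ and $c\mapsto-c_i$. The bit of $\Phi(c)$ in the position labelled $\lambda$ is then $h(\lambda(c))$.

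By Lemma 2, $u\in A$ and the $n$ labels are distinct. They all lie in

$$X=\{\lambda\in\widehat A:\lambda(u)=2\}.$$

This is a coset of the index-two subgroup $G=\{\lambda:\lambda(u)=0\}\cong A/\langle u\rangle$. Since $|\widehat A|=2n$, we have $|X|=n$. So **the labels are exactly the elements of $X$.**

Fix $\lambda_0\in X$ and identify the position $\lambda_0+v$ with $v\in G$. Then $\Phi(c)$ becomes the word $v\mapsto h(\lambda_0(c)+v(c))$, which lies in $C(G)$. Both codes have $2n$ words, so $\Phi(A)=C(G)$.

It remains to identify the quotient.

* If $\alpha\ne0$, take $\lambda_0$ to label a binary coordinate. Then $A=\langle u\rangle\oplus\ker\lambda_0$, so passing to the quotient removes a factor $\mathbb Z_2$.
* If $\alpha=0$, no $\lambda\in X$ equals $-\lambda$. So every homomorphism $A\to\{0,2\}$ kills $u$, which means that $u=2e$ for some $e\in A$. Then $\lambda_0(e)=\pm1$ and $A=\langle e\rangle\oplus\ker\lambda_0$, so passing to the quotient replaces a factor $\mathbb Z_4$ by $\mathbb Z_2$.

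The last assertion of (a) follows from the type given in Lemma 1. ∎

**Proof of Theorem 2.** Every monomial map fixes $u$. Conversely, let $\theta\in\operatorname{Aut}(A)$ fix $u$. Then $\lambda\mapsto\lambda\circ\theta$ permutes $X$ and commutes with negation. It therefore permutes the labels $\lambda=-\lambda$ of the binary coordinates, and it permutes the pairs $\{\lambda,-\lambda\}$ of the quaternary coordinates. This says that $\theta$ is the restriction of a monomial map. That map is unique because the labels are distinct.

(a) Choose $\lambda_0$ with $2\lambda_0=0$. By duality, the stabilizer of $u$ is isomorphic to the group of automorphisms of $\widehat A=\langle\lambda_0\rangle\oplus G$ that preserve $G$. Such an automorphism is given by any $L\in\operatorname{Aut}(G)$ together with $\lambda_0\mapsto\lambda_0+b$, where $b\in G$ and $2b=0$. It acts on positions by $v\mapsto Lv+b$. These are exactly the affine permutations commuting with negation, and there are $2^{k+d}|\operatorname{Aut}(G)|$ of them.

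(b) Write $u=2e$, and change signs so that $e=(1,\dots,1)$. The quaternary coordinates are now all the $\lambda$ with $\lambda(e)=1$. They form a coset of $\{\lambda:\lambda(e)=0\}\cong A/\langle e\rangle\cong H$. As before, $A\subseteq F(H)$, with equality by counting.

We recover the normal form as in [1]. An odd-valued $r\in F(H)$ satisfies $r(-v)=2-r(v)=r(v)$, so $v\mapsto r(v)v$ is an involution and $T_r$ is monomial. For a constant $a$ and a homomorphism $\ell$ we have $T_r(a+\ell)=ar+\ell$. Thus $T_r$ preserves $F(H)$ and sends $1$ to $r$.

Any $\theta\in\operatorname{MAut}(F(H))$ sends $1$ to some odd-valued $r$. Then $T_r^{-1}\theta$ fixes $1$, so it involves no sign change. By (3), the automorphisms without sign changes are exactly the maps $f\mapsto f\circ\sigma$ with $\sigma$ affine. There are $2^{k+d+1}$ choices of $r$, so the order is $2^{k+d+1}|\operatorname{Aff}(H)|$. ∎

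## 5. The nearest codewords reveal the parities

Fix $G=G_{k,d}$, and write $n=|G|$, $F=F(G)$, $C=C(G)$ and $x_j=\bar q_j$. The parity of $f\in F$ is a constant plus a linear form in $x_1,\dots,x_d$. Denote this form by $[f]$. All $2^d$ forms occur.

The *cells* of a pair $f,g\in F$ are the four fibres of the affine map $(\bar f,\bar g):G\to\mathbb Z_2^2$. Call $f,g$ *independent* if $[f]$ and $[g]$ are linearly independent, that is, nonzero and distinct. In that case each cell has $n/4$ points. Otherwise some cell is empty.

**Lemma 3.** Let $f,g\in F$ and $w=h(f)+h(g)$. Then $w\notin C$ if and only if $f,g$ are independent. In that case, the cells of $f,g$ are exactly the sets on which $w$ differs from its nearest codewords.

*Proof.* By (2), the codeword $h(f+g)$ differs from $w$ exactly on the cell $\bar f=\bar g=1$. By (1), replacing $f$ by $1-f$ or $g$ by $1-g$ keeps $w$ and flips one parity. So for every cell $T$, some codeword differs from $w$ exactly on $T$. If a cell is empty, then $w\in C$.

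Now let $f,g$ be independent, and let a codeword differ from $w$ exactly on a set $S$ with $|S|\le n/4$. Choose a cell $T$ that meets $S$, or any cell if $S$ is empty. Then $|S\,\triangle\,T|<n/2$, so the minimum distance forces $S=T$. ∎

**Proof of Theorem 1(b).** By part (a), it suffices to compare the codes $C(G_{t-2d,d})$ with $0\le d\le t/2$.

For $d=1$ there are no independent pairs, so the code is linear by Lemma 3. Viewed as an additive code with $\beta=0$, it is permutation equivalent to $C(G_{t,0})$ by part (a).

For $d\ge1$, Lemma 3 shows that a largest set of codewords whose pairwise sums lie outside $C$ has $2^d-1$ elements. So different values $d\ge1$ give codes that are not permutation equivalent.

Translations give no further equivalences (cf. [10]). A translate of $\Phi(A)$ that contains zero has the form $\Phi(c)+\Phi(A)$ with $c\in A$. Since $\varphi(a)+\varphi(a+b)=\varphi((-1)^ab)$, it is obtained from $\Phi(A)$ by swapping the two bits of each quaternary coordinate where $c$ is odd. ∎

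**Proof of Theorem 3.** Let $d\ge2$. Clearly $\operatorname{Aff}(G)\le\operatorname{PAut}(C)$. Take $\pi\in\operatorname{PAut}(C)$. For each $f\in F$ choose $f^*\in F$ with

$$h(f^*)=h(f)\circ\pi.$$

By Lemma 1, the only other choice is $1-f^*$. The functions $f^*$ and $f\circ\pi$ have the same high digit, so it remains to compare their parities:

$$\pi\text{ is affine}\iff\overline{f^*}+\bar f\circ\pi\text{ is constant whenever }[f]\ne0. \tag{5}$$

Indeed, by (1), this sum is constant exactly when $f\circ\pi\in\{f^*,1-f^*\}$, that is, when $f\circ\pi$ is affine. The functions with $[f]\neq0$ generate $F$, because any other $f$ equals $(f+q_1)-q_1$. So (5) follows from (3).

Since $\pi$ preserves $C$ and Hamming distance, Lemma 3 gives:

> **(6)** If $f,g$ are independent, then so are $f^*,g^*$, and the cells of $f^*,g^*$ are the preimages under $\pi$ of the cells of $f,g$.

*(a) The case $d\ge3$.* Let $[f]\ne0$. Choose $g_1,g_2\in F$ with $[f],[g_1],[g_2]$ linearly independent. Then the three bits

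$$a=\bar f\circ\pi,\qquad b_1=\bar g_1\circ\pi,\qquad b_2=\bar g_2\circ\pi$$

take all eight combinations of values on $G$. By (6), $\overline{f^*}$ is a nonconstant function of $(a,b_1)$, and it is also a function of $(a,b_2)$. It therefore depends on $a$ alone, and equals $a$ or $1+a$. By (5), $\pi$ is affine.

*(b) The case $d=2$.* Put $q_3=q_1+q_2$, $x_3=x_1+x_2$ and $y_i=h(q_i)$. Let $K$ be the space of affine Boolean functions of $z_1,\dots,z_k,x_1,x_2$. These are the words $h(e)$ with $e\in F$ even-valued.

After replacing $f$ by $1-f$ if necessary, each $f\in F$ has the form $e$ or $q_i+e$ with $e$ even-valued, according as $[f]=0$ or $[f]=x_i$. Hence, by (2),

$$C=K\cup(y_1+K)\cup(y_2+K)\cup(y_3+K),$$

where $y_i+K$ consists of the words $h(f)$ with $[f]=x_i$. Also by (2), the points of $G$ correspond bijectively to the binary vectors $(z_1,\dots,z_k,x_1,x_2,y_1,y_2,y_3)$ satisfying

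$$y_1+y_2+y_3=x_1x_2.$$

Both displays are symmetric in $y_1,y_2,y_3$. Permuting these three bits therefore defines the group $\Sigma\cong S_3$ and shows that $\Sigma\le\operatorname{PAut}(C)$.

We attach two permutations $\rho,\tau\in S_3$ to $\pi$.

* All independent pairs have the same four cells, namely the fibres of $(x_1,x_2)$. By (6), $\pi$ permutes them. The functions $x_1,x_2,x_3$ describe the three ways to split four cells into two pairs. So $x_i\circ\pi=x_{\rho(i)}+\text{constant}$ for some $\rho\in S_3$.
* By (6), $q_1^*,q_2^*,q_3^*$ are pairwise independent. So $[q_i^*]=x_{\tau(i)}$ for some $\tau\in S_3$. Equivalently, $y_i\circ\pi\in y_{\tau(i)}+K$.

If $[f]=x_i$, then $f$ is independent of each $q_j$ with $j\ne i$, so (6) forces $[f^*]=x_{\tau(i)}$. Thus (5) says that $\pi$ is affine if and only if $\rho=\tau$.

Let $\psi\in\Sigma$ satisfy $y_i\circ\psi=y_{\sigma(i)}$, where $\sigma\in S_3$. Since $\psi$ fixes every word of $K$, replacing $\pi$ by $\pi\circ\psi$ replaces $(\rho,\tau)$ by $(\rho,\sigma\tau)$. Hence $\pi\circ\psi$ is affine for exactly one $\psi\in\Sigma$. Taking inverses gives $\operatorname{PAut}(C)=\Sigma\cdot\operatorname{Aff}(G)$ with unique factorization, and the order follows from (4). ∎
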